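\documentclass[leqno,12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Projective cohomology does not imply formality]
{Symplectic manifolds with projective cohomology need not be formal}
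\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hard Lefschetz property is known not to imply formality for closed
symplectic manifolds. We prove that no cohomological property of projective
manifolds implies it, the Hodge--Riemann relations included. In every complex
dimension $n\geq4$ there is a smooth projective toric variety whose integral
cohomology ring and Chern classes are shared by nonformal simply connected
symplectic manifolds of infinitely many real homotopy types, each symplectic
class corresponding to an ample class. The bound on $n$ is optimal.

The examples are blow-ups along a fibre of a holomorphic map, after the fibre
has been moved in a way that homology does not detect. Nonformality is shown by
a higher Massey product of degree-two classes, whose pairing with a
complementary class is an iterated linking number.

We also show that every projective manifold of dimension $n\geq4$ is birational
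to one having a nonformal symplectic counterpart of this kind, with the same
Postnikov tower through degree $2n-4$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Hodge theory restricts the topology of a compact K\"ahler manifold in two ways.
The first concerns the cohomology ring, which carries a Hodge decomposition and
satisfies the hard Lefschetz theorem and the Hodge--Riemann bilinear relations.
The second is the theorem of Deligne--Griffiths--Morgan--Sullivan
\cite{DGMS75} that the manifold is formal. This is a statement about the algebra
of differential forms, and it forces all Massey products to be trivial. A closed
symplectic manifold has a cohomology ring, Chern classes and a distinguished
class of degree two, so both kinds of restriction make sense for it. One may ask
whether those of the first kind imply the second.

Lupton and Oprea \cite{LO94} conjectured that a simply connected closed
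symplectic manifold is always formal. Babenko and Taimanov \cite{BT00} found
counterexamples in real dimension at least ten, and Fern\'andez and Mu\~noz
\cite{FM08} found one in dimension eight. Lower dimensions are excluded, since
simply connected closed manifolds of dimension at most six are formal
\cite{Mil79}. These counterexamples violate hard Lefschetz, and Babenko and
Taimanov conjectured that imposing this property would restore formality. That
too is false, by work of Cavalcanti \cite{Cav07} and, in dimension eight, of
Cavalcanti--Fern\'andez--Mu\~noz \cite{CFM08}.

Hard Lefschetz, however, is only a small part of what is known about the
cohomology of a K\"ahler manifold. Voisin \cite{Voi08} showed that the existence
of a Hodge structure compatible with the product, and of a polarization, are
much stronger conditions. This leaves open whether the full set of
Hodge-theoretic conditions implies formality. We answer in the negative, by
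treating the strongest cohomological hypothesis possible: that the cohomology
\emph{is} that of a projective manifold.

\begin{Def}\label{def:twin}
Let $X$ be a connected complex projective manifold. A closed symplectic manifold
$(M,\omega)$ is a \emph{twin} of $X$ if $\pi_1(M)\cong\pi_1(X)$ and there is an
isomorphism of graded rings
\[
\Phi:\HH^*(X;\Z)\longrightarrow\HH^*(M;\Z)
\]
which sends the Chern classes of $X$ to those of $(M,\omega)$, and some ample
class of $X$ to an integral lift of $[\omega]$.
\end{Def}

\begin{Rem}
Through $\Phi$, the cohomology ring of a twin acquires a Hodge decomposition for
which $[\omega]$ satisfies hard Lefschetz and the Hodge--Riemann relations. Its
Chern numbers satisfy every inequality valid for $X$.
\end{Rem}

Our main result is the following.

\begin{Thm}\label{thm:main}
For every $n\geq4$ there is a smooth projective toric variety $X$ of complex
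dimension $n$ with infinitely many nonformal twins of pairwise distinct real
homotopy types. These twins are simply connected, and their homotopy groups are
isomorphic to those of $X$.
\end{Thm}

By \cite{Mil79}, there are no nonformal simply connected twins for $n\leq3$.
The second result shows that nonformal twins occur in every birational class,
and that they can agree with the projective manifold far beyond the middle
dimension.

\begin{Thm}\label{thm:birational}
Every connected projective manifold of complex dimension $n\geq4$ is birational
to a projective manifold $X$ with a nonformal twin $M$. Moreover, one can
arrange that some finite complex admits $(2n-3)$-connected maps to both $X$ and
$M$. In particular, $X$ and $M$ have the same Postnikov tower through degree
$2n-4$.
\end{Thm}

\subsection{Strategy of proof}

We start with a holomorphic map $f:V\to Z$ of projective manifolds, with smooth
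fibre $Y$ of complex dimension $m\geq2$. The base has dimension $k\geq2$ and
contains several exceptional divisors of point blow-ups. The projective manifold
$X$ is the blow-up of $V$ along a fibre. Regard this fibre as the graph of a
constant map $Y\to Z$, and replace that map by a composite
\[
\varphi:Y\longrightarrow S^{2m}\longrightarrow S^2\vee\dots\vee S^2
\longrightarrow Z,
\]
where the two-spheres represent lines in the exceptional divisors. The graph of
$\varphi$ is symplectic for a suitable K\"ahler form on $V$. Since $\varphi$ is
trivial on homology, the blow-up $M_\varphi$ along the graph is a twin of $X$.

Let $a_0$ be the new exceptional class, and let $a_1,a_2,\ldots$ and $a_\infty$
be the classes coming from $Z$. We study the numbers
\[
\int_{M_\varphi}\kappa\cdot\bigl(a_0^{k-1}+a_\infty^{k-1}\bigr),
\qquad
\kappa\in\langle a_0-a_\infty,a_1,\ldots,a_{2m-1}\rangle .
\]
Restriction to the exceptional divisors of $X$ shows that all of them would
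vanish if $M_\varphi$ were formal. On the other hand, an explicit defining system
gives an iterated linking number of $\varphi$, which we can prescribe.
Theorem~\ref{thm:birational} is the case $k=2$. For Theorem~\ref{thm:main} we
take $m=2$, and observe that there are more independent linking numbers than
there are parameters in a linear change of basis of $\HH^2$.

\subsection{Relation with previous work}

The closest results are those of \cite{Cav07,CFM08}. There nonformality is
inherited from a nilmanifold, and blow-ups are used to repair the Lefschetz
maps. In our construction the ambient manifold and the centre are both
projective, and the obstruction comes from the homotopy class of the embedding
alone. This is what allows us to keep the entire cohomology ring fixed.

Several ingredients have appeared before. The symplectic blow-up is taken from
McDuff \cite{McD84}, and the use of Thom classes to compute Massey products on it
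goes back to \cite{BT00,RT00}. Mart\'in-Merch\'an \cite{MM24} obtained a triple
Massey product on a $G_2$-manifold from the linking of the components of a
singular locus, using sums and differences of exceptional classes. Our product
is a higher-order relative of hers. The iterated linking numbers of
Section~\ref{sec:pairing} are generalized Hopf invariants, as in
\cite{Hae78,SW13}. The numerical fourfold product of Lemma~\ref{lem:pentagon} was
studied for eight-manifolds by Nagy and Nordstr\"om \cite{NN21}. The device of
fixing the degree of a product, and letting a complementary class carry the
dependence on the dimension, is used by R\'ios Ortiz \cite{RO26}.

\section{Formality, Massey products, and blow-ups}\label{sec:preliminaries}

Cohomology has real coefficients unless others are indicated. Two manifolds have
the same \emph{real homotopy type} if their de Rham algebras are joined by a
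zigzag of quasi-isomorphisms of commutative differential graded algebras (cdgas).
A manifold $M$ is \emph{formal} if $\Omega^*(M)$ is joined in this way to
$(\HH^*(M),0)$. A manifold which is not formal in this sense is not formal over
$\Q$ either.

\begin{Def}\label{def:massey}
Let $A$ be a cdga, let $v_0,\ldots,v_\ell\in\HH^2(A)$, and write
$\bar x=(-1)^{|x|}x$. A \emph{defining system} consists of elements
$x_{ij}\in A^{j-i+2}$, for $0\leq i\leq j\leq\ell$ with $(i,j)\neq(0,\ell)$, such
that $x_{ii}$ is a cocycle representing $v_i$ and
\begin{equation}\label{eq:defining}
dx_{ij}=\sum_{h=i}^{j-1}\bar x_{ih}\,x_{h+1,j}.
\end{equation}
Its \emph{value} is the class of
$\sum_{h=0}^{\ell-1}\bar x_{0h}\,x_{h+1,\ell}$ in $\HH^{\ell+3}(A)$. The
\emph{Massey product} $\langle v_0,\ldots,v_\ell\rangle$ is the set of all
values.
\end{Def}

Every value is attained with prescribed cocycles $x_{ii}$ \cite{Kra66}, and a
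quasi-isomorphism maps a Massey product bijectively onto the Massey product of
the image classes \cite[\S1]{May69}. For a formal manifold the zigzag may be
taken to induce the identity on cohomology. Its Massey products can therefore be
computed, as sets, in the algebra $(\HH^*(M),0)$.

In the absence of odd cohomology, fourfold products give numerical invariants.
Let $M$ be a closed connected oriented manifold of dimension $2n\geq8$. A
\emph{pentagon} on $M$ is a tuple
\[
v=(v_0,\ldots,v_4)\in\HH^2(M)^4\times\HH^{2n-6}(M)
\quad\text{with}\quad
v_0v_1=v_1v_2=v_2v_3=v_3v_4=v_4v_0=0 .
\]

\begin{Lem}\label{lem:pentagon}
Assume that $\HH^3(M)=\HH^5(M)=0$. For every pentagon $v$ the product
$\langle v_0,v_1,v_2,v_3\rangle$ is nonempty, and
\[
P_M(v):=\int_M\kappa\,v_4
\]
does not depend on $\kappa\in\langle v_0,v_1,v_2,v_3\rangle$. The function $P_M$
is the restriction of a multilinear form on $\HH^2(M)^4\times\HH^{2n-6}(M)$.
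\end{Lem}

\begin{proof}
Choose closed representatives $y_i$ depending linearly on $v_i$. The equations
\eqref{eq:defining} and the value become
\begin{gather*}
dx_{i,i+1}=y_iy_{i+1},\qquad
dx_{02}=y_0x_{12}-x_{01}y_2,\qquad
dx_{13}=y_1x_{23}-x_{12}y_3,\\
\kappa=[\,y_0x_{13}-x_{01}x_{23}+x_{02}y_3\,].
\end{gather*}
Let $K$ be a linear operator of degree $-1$ on $\Omega^*(M)$ sending each exact
form to one of its primitives. Since $\HH^5(M)=0$, applying $K$ to the right-hand
sides solves these equations whenever $v$ is a pentagon. The resulting formula
for $\int\kappa v_4$ makes sense for all tuples and is multilinear.

It remains to compare two defining systems with the same $y_i$. As $\HH^3(M)=0$,
their degree-three terms differ by exact forms. Such differences are removed by
the substitutions
\begin{align*}
(x_{01},x_{02})&\mapsto(x_{01}+d\eta,\ x_{02}-\eta y_2),\\
(x_{12},x_{02},x_{13})&\mapsto(x_{12}+d\eta,\ x_{02}+y_0\eta,\ x_{13}-\eta y_3),\\
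(x_{23},x_{13})&\mapsto(x_{23}+d\eta,\ x_{13}+y_1\eta).
\end{align*}
They preserve the equations, and change the representative of $\kappa$ by
$-d(\eta x_{23})$, $0$ and $d(x_{01}\eta)$ respectively. Afterwards the two
systems differ by closed forms in the entries $x_{02}$ and $x_{13}$. Their values
thus differ by an element of $v_0\HH^4(M)+\HH^4(M)v_3$, which $v_4$ annihilates.
\end{proof}

We next recall the blow-up formulas, in the only case we need. Let
$\sigma:Y\to V$ be an embedding of closed connected oriented manifolds whose
normal bundle is a trivial complex bundle of rank $k\geq2$, compatibly with the
orientations. Let $\pi:M\to V$ be the blow-up, and let
$\iota:E\cong Y\times\PP^{k-1}\to M$ be the exceptional divisor. Write
$e=\iota_!1$ and $t=\iota^*e$. Then $t$ is minus the hyperplane class, and
$\HH^*(E;\Z)=\HH^*(Y;\Z)[t]/(t^k)$.

\begin{Lem}[\cite{McD84,GP07}]\label{lem:blowup}
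In this situation the following statements hold.
\begin{enumerate}
\item The map $\pi$ induces an isomorphism of fundamental groups. Every integral
class on $M$ is uniquely of the form
$\pi^*x+\sum_{h=0}^{k-2}\iota_!(y_ht^h)$, with $x\in\HH^*(V;\Z)$ and
$y_h\in\HH^*(Y;\Z)$.
\item For integral classes $x$ on $V$, $y$ on $Y$ and $w,w'$ on $E$,
\begin{gather*}
\pi^*x\cdot\iota_!w=\iota_!(\sigma^*x\cdot w),\qquad
\iota_!w\cdot\iota_!w'=\iota_!(tww'),\\
\iota_!\bigl(y(-t)^{k-1}\bigr)=\pi^*\sigma_!y .
\end{gather*}
\item Suppose that $Y$ is a symplectic submanifold of $(V,\omega)$, that both
have their symplectic orientations, and that the complex structure on the normal
bundle is homotopic to one compatible with its symplectic structure. Then for all
small $\mu>0$ the manifold $M$ has a symplectic form in the class
$\pi^*[\omega]-\mu e$, with total Chern class
\begin{equation}\label{eq:chern}
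c(M)=\pi^*c(V)+\iota_!\Bigl(c(Y)\,\frac{(1+t)(1-t)^k-1}{t}\Bigr).
\end{equation}
\end{enumerate}
Formula \eqref{eq:chern} also holds for the complex blow-up along a complex
submanifold.
\end{Lem}

\section{The twisted blow-up and its cohomology ring}\label{sec:construction}

Fix integers $m,k\geq2$ and put
\[
n=m+k,\qquad \ell=2m-1.
\]
Throughout this section and the next, we are given the following data.
\begin{itemize}
\item A holomorphic map $f:V\to Z$ of connected projective manifolds, of
dimensions $n$ and $k$.
\item A connected open set $U\subset Z$ of regular values and a point $z_0\in U$
whose fibre $Y=f^{-1}(z_0)$ is nonempty and connected. We fix a smooth
trivialization $f^{-1}(U)=Y\times U$ over $U$ which is the identity on $Y$.
\item Pairwise disjoint divisors $F_1,\ldots,F_r,F_\infty\subset U\setminus\{z_0\}$,
with $r\geq\ell$, each the exceptional divisor of the blow-up of a point.
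\end{itemize}

Let $\varphi:Y\to U$ be smooth and let $\sigma_\varphi=(\id,\varphi):Y\to V$ be
its graph. The subbundle $0\oplus TU$ is transverse to the graph, and identifies
its normal bundle with the complex bundle $\varphi^*TU$. We denote the
corresponding blow-up by
\[
\pi:M_\varphi\longrightarrow V .
\]
Concretely, each slice $\{y\}\times U$ is replaced by its blow-up at
$\varphi(y)$. The part of $M_\varphi$ over $Y\times U$ is thus the pullback,
under $\varphi$, of the family over $U$ obtained by blowing up the diagonal of
$U\times U$. For the constant map $z_0$ we obtain the projective manifold
\[
X=V\times_ZZ',
\]
where $Z'$ is the blow-up of $Z$ at $z_0$. It is the complex blow-up of $V$
along $Y$.

\begin{Def}
A smooth map $\varphi:Y\to U$ is \emph{admissible} if $\varphi=w\circ g$, where
$W$ is a finite wedge of two-spheres, $w:W\to U$ is continuous and sends the base
point to $z_0$, and $g:Y\to W$ is continuous and induces zero on
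$\HH^2(W;\Z)$.
\end{Def}

\begin{Prop}\label{prop:ring}
Let $\varphi$ be admissible. Then $\varphi^*TU$ is a trivial complex bundle, and
the maps $(\id,\varphi),(\id,z_0):Y\to Y\times U$ agree on integral homology and
cohomology. There is an isomorphism of graded rings
\[
\Phi_\varphi:\HH^*(X;\Z)\longrightarrow\HH^*(M_\varphi;\Z)
\]
which commutes with $\pi^*$, with $\iota_!$ and with integration.
\end{Prop}

\begin{proof}
On the two-complex $W$, the bundle $w^*TU$ is the sum of a line bundle and a
trivial bundle. The line bundle pulls back under $g$ to one with zero first Chern
class. Hence $\varphi^*TU$ is trivial.

For the second claim it suffices to compare $(\id,g)$ and $(\id,*)$ as maps
$Y\to Y\times W$. Let $s_i$ be the standard generators of $\HH^2(W;\Z)$. The
cohomology of $Y\times W$ is generated by that of $Y$ and by the $s_i$, and
$g^*s_i=0$. In homology, the K\"unneth components of $(\id,g)_*z$ are $z$ and the
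classes $z\frown g^*s_i=0$. So the two maps agree in both theories.

It follows that $\sigma_\varphi^*=\sigma_{z_0}^*$ and, by Poincar\'e duality,
$(\sigma_\varphi)_!=(\sigma_{z_0})_!$. Parts (1) and (2) of
Lemma~\ref{lem:blowup} now give the same description of the two rings.
Integration is preserved because $\pi$ has degree one.
\end{proof}

From now on we identify the two rings by $\Phi_\varphi$. Put $a_0=e$, and
$a_i=\pi^*f^*[F_i]$ for $i\in\{1,\ldots,r,\infty\}$. We may compute their products
on $X$, where they are the pullbacks of disjoint exceptional divisors of $Z'$.
Hence
\begin{equation}\label{eq:relations}
a_ia_j=0\quad(i\neq j),\qquad a_0^k=a_\infty^k .
\end{equation}
The two classes
\begin{equation}\label{eq:epsilon}
\eps=a_0-a_\infty,\qquad \eps'=a_0^{k-1}+a_\infty^{k-1}
\end{equation}
therefore satisfy
\begin{equation}\label{eq:orthogonal}
\eps\eps'=0,\qquad \eps a_i=\eps'a_i=0\quad(1\leq i\leq r).
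\end{equation}
By a \emph{word} we mean a sequence $I=(i_1,\ldots,i_\ell)$ of distinct elements
of $\{1,\ldots,r\}$. The product $\langle\eps,a_{i_1},\ldots,a_{i_\ell}\rangle$
lies in degree $2m+2$, which is complementary to the degree of $\eps'$.

\subsection{Indeterminacy in the formal case}

A higher Massey product on a formal manifold contains zero, but it may contain
other classes as well. We show that $\eps'$ annihilates all of them. No
assumption on the odd cohomology of $X$ is needed.

\begin{Prop}\label{prop:formal}
Let $I$ be a word. Every value $\kappa$ of
$\langle\eps,a_{i_1},\ldots,a_{i_\ell}\rangle$ in the cdga $(\HH^*(X),0)$
satisfies $\kappa\eps'=0$.
\end{Prop}

\begin{proof}
Renumber so that $I=(1,\ldots,\ell)$. Let $U'\subset Z'$ be the preimage of $U$
and let $F_0\subset U'$ be the divisor over $z_0$. Then $X$ contains
$Y\times U'$, and $a_i$ is dual to $E_i=Y\times F_i$. We have
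$\HH^*(E_i)=\HH^*(Y)[t]/(t^k)$, with $a_i|_{E_i}=t$ and $a_j|_{E_i}=0$ for
$j\neq i$.

For $x\in\HH^*(X)$, let $\rho(x)\in\HH^*(Y)$ be the restriction of $x$ to
$Y\times\{u\}$. It does not depend on $u$, because $U'$ is connected. Thus
$\rho(x)$ is the constant term of $x|_{E_i}$ for every $i$. In particular, if
$\rho(x)=0$, then $x$ restricts to a multiple of $t$ on each $E_i$.

Let $(x_{ij})$ be a defining system in $(\HH^*(X),0)$, so that the right-hand
sides of \eqref{eq:defining} vanish. We claim that
\begin{equation}\label{eq:rho}
\rho(x_{ij})=0\qquad\text{whenever }j-i\leq\ell-2 .
\end{equation}
This is clear for $i=j$, and we argue by induction on $j-i$. Let
$1\leq j-i\leq\ell-2$.

Suppose first that $j<\ell$. The equation with indices $(i,j+1)$ is
\[
x_{ii}\,x_{i+1,j+1}+\sum_{h=i+1}^{j-1}\bar x_{ih}\,x_{h+1,j+1}
+\bar x_{ij}\,a_{j+1}=0 .
\]
Restrict it to $E_{j+1}$. The first term vanishes there. By induction both
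factors of each middle term become multiples of $t$. The coefficient of $t$ in
the restricted equation is therefore $\pm\rho(x_{ij})$. Since $k\geq2$, this
coefficient must be zero.

If $j=\ell$, then $i\geq2$, and the equation with indices $(i-1,\ell)$ is
\[
a_{i-1}\,x_{i\ell}+\sum_{h=i}^{\ell-2}\bar x_{i-1,h}\,x_{h+1,\ell}
+\bar x_{i-1,\ell-1}\,a_\ell=0 .
\]
On $E_{i-1}$ the last term vanishes and the middle terms are multiples of $t^2$.
Hence $\rho(x_{i\ell})=0$, which proves \eqref{eq:rho}.

The value of the system is
\[
\kappa=\eps\,x_{1\ell}+\sum_{h=1}^{\ell-2}\bar x_{0h}\,x_{h+1,\ell}
+\bar x_{0,\ell-1}\,a_\ell .
\]
By \eqref{eq:orthogonal}, the first and last terms are annihilated by $\eps'$.
Each remaining term is a product $xx'$ with $\rho(x)=\rho(x')=0$, by
\eqref{eq:rho}. For $i\in\{0,\infty\}$ we get
\[
\int_Xxx'a_i^{k-1}=\int_{E_i}xx't^{k-2}=0,
\]
because the last integrand is a multiple of $t^k$.
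\end{proof}

\section{A nonzero product of every even order}\label{sec:pairing}

We now construct admissible maps for which the conclusion of
Proposition~\ref{prop:formal} fails in the de Rham algebra of $M_\varphi$. We
first build a local model from iterated Hopf links, then place copies of it in
$Y$, and finally transport the resulting forms to the exceptional divisor.

Choose tubular neighbourhoods $T_i\subset U$ of the divisors $F_i$, with pairwise
disjoint compact closures not containing $z_0$. Let $\alpha_i$ be a closed
two-form supported in $T_i$ and representing $[F_i]$. Then
\begin{equation}\label{eq:disjoint}
\alpha_i\wedge\alpha_j=0\qquad(i\neq j)
\end{equation}
holds at the level of forms. For $1\leq i\leq r$, the complement of
$\bigcup_{j\neq i}\overline{T_j}$ in $U$ is connected. It contains $z_0$ and a
line of $F_i$, on which $[F_i]$ has degree $-1$. Reversing the orientation of
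this line, we obtain a smooth map $u_i:\R^2\to U$, equal to $z_0$ outside the
open unit disc, with
\[
\int_{\R^2}u_i^*\alpha_i=1,\qquad u_i^*\alpha_j=0\quad(j\neq i).
\]
Collapsing the complement of the disc, the maps $u_i$ define
$w:W=\bigvee_{i=1}^rS^2\to U$.

\subsection*{Step 1: iterated Hopf links}

\begin{Lem}\label{lem:links}
Let $i_1,\ldots,i_p$ be distinct elements of $\{1,\ldots,r\}$. There are a smooth
map $\gamma:\R^{p+1}\to U$ and compactly supported forms
$\beta_1,\ldots,\beta_{p-1}$ on $\R^{p+1}$, with $\beta_j$ of degree $j$, which
have the following properties. Here $\beta_0=1$.
\begin{enumerate}
\item We have $\gamma=w\circ g$ for a continuous map $g:\R^{p+1}\to W$ equal to
the base point outside a compact set. Moreover, $\gamma^*\alpha_i=0$ for
$i\notin\{i_1,\ldots,i_p\}$.
\item For $1\leq j\leq p-1$, we have
$d\beta_j=(-1)^{j-1}\beta_{j-1}\wedge\gamma^*\alpha_{i_j}$.
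\item We have $\int_{\R^{p+1}}\beta_{p-1}\wedge\gamma^*\alpha_{i_p}=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $p=1$ take $\gamma=u_{i_1}$. Let $p\geq2$, and let $\gamma'$ and $\beta_j'$
be the data on $\R^p$ for $i_1,\ldots,i_{p-1}$. In $\R^{p+1}$ take a round circle
$C$ and a round $(p-1)$-sphere $S$ with linking number one. Choose disjoint
tubular neighbourhoods $C\times\R^p$ and $S\times\R^2$, and write $\pr$ for
projection to the second factor. Define
\[
\gamma=\gamma'\circ\pr\ \text{ on }C\times\R^p,\qquad
\gamma=u_{i_p}\circ\pr\ \text{ on }S\times\R^2,\qquad
\gamma=z_0\ \text{ elsewhere}.
\]
This map is smooth and satisfies (1). For $1\leq j\leq p-2$, let $\beta_j$ be
$\pr^*\beta_j'$, extended by zero. These forms satisfy (2), since
$\gamma^*\alpha_{i_j}$ vanishes outside $C\times\R^p$.

The form $\Theta=\beta_{p-2}\wedge\gamma^*\alpha_{i_{p-1}}$ is supported in
$C\times\R^p$, where it is pulled back from a compactly supported top form of
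integral one on $\R^p$. So it is a Thom form of $C$. As $\HH^p_c(\R^{p+1})=0$,
there is a compactly supported $\beta_{p-1}$ with
$d\beta_{p-1}=(-1)^{p-2}\Theta$.

Likewise $\gamma^*\alpha_{i_p}$ is a Thom form of $S$, and $\beta_{p-1}$ is closed
on $S\times\R^2$. If $B$ is a $p$-ball bounded by $S$, Stokes' theorem gives
\[
\int_{\R^{p+1}}\beta_{p-1}\wedge\gamma^*\alpha_{i_p}
=\pm\int_S\beta_{p-1}=\pm\int_B\Theta=\pm1 .
\]
If the sign is negative, pull all the data back by a reflection of $\R^{p+1}$.
\end{proof}

\subsection*{Step 2: maps with prescribed linking}

Let $\mathcal L$ be a finite list of words, with repetitions allowed. Recall that
$Y$ has real dimension $2m=\ell+1$. Choose pairwise disjoint positively oriented
charts $\R^{\ell+1}\subset Y$, one for each entry of $\mathcal L$. Define
\[
\varphi_{\mathcal L}:Y\longrightarrow U
\]
to be the map of Lemma~\ref{lem:links} for the corresponding word on each chart,
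and $z_0$ elsewhere. Then $\varphi_{\mathcal L}=w\circ g$, where $g$ factors
through a wedge of spheres of dimension $2m\geq4$. Hence $\varphi_{\mathcal L}$
is admissible.

We say that a word $I$ is \emph{isolated of multiplicity $N$} in $\mathcal L$ if
it occurs exactly $N\geq0$ times, and every entry of $\mathcal L$ different from
$I$ omits at least one letter of $I$.

\begin{Lem}\label{lem:global-forms}
Let $I=(i_1,\ldots,i_\ell)$ be isolated of multiplicity $N$ in $\mathcal L$, and
put $\varphi=\varphi_{\mathcal L}$. There are forms
$\beta_0=1,\beta_1,\ldots,\beta_{\ell-1}$ on $Y$ such that
\begin{equation}\label{eq:beta}
d\beta_j=(-1)^{j-1}\beta_{j-1}\wedge\varphi^*\alpha_{i_j}
\quad(1\leq j\leq\ell-1),
\qquad
\int_Y\beta_{\ell-1}\wedge\varphi^*\alpha_{i_\ell}=N .
\end{equation}
\end{Lem}

\begin{proof}
For $j\geq1$ we define $\beta_j$ with compact support in each chart, and extend
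by zero. On the $N$ charts labelled $I$ we use Lemma~\ref{lem:links}. Each of
them contributes $1$ to the integral.

On any other chart, $\varphi^*\alpha_{i_h}=0$ for some $h$. For $j<h$ we solve
\eqref{eq:beta} successively. This is possible because the right-hand side is
closed by \eqref{eq:disjoint}, and $\HH_c^{j+1}(\R^{\ell+1})=0$. For $j\geq h$ we
take $\beta_j=0$. All the equations hold, and
$\beta_{\ell-1}\wedge\varphi^*\alpha_{i_\ell}$ vanishes on this chart.
\end{proof}

\subsection*{Step 3: the defining system}

\begin{Prop}\label{prop:value}
In the situation of Lemma~\ref{lem:global-forms}, the product
$\langle\eps,a_{i_1},\ldots,a_{i_\ell}\rangle$ in $\Omega^*(M_\varphi)$ contains
a class $\kappa$ with
\begin{equation}\label{eq:value}
\int_{M_\varphi}\kappa\,\eps'=(-1)^{k-1}N .
\end{equation}
\end{Prop}

\begin{proof}
Renumber so that $I=(1,\ldots,\ell)$, and write $\alpha_i$ also for
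$\pi^*f^*\alpha_i$. Let $T$ be a tubular neighbourhood of the exceptional divisor
$E$, let $\tau$ be a Thom form of $E$ with compact support in $T$, and let
$p:E\to Y$ be the projection. Note that $\iota^*\alpha_i=p^*\varphi^*\alpha_i$.

There are forms $b_0=1,b_1,\ldots,b_{\ell-1}$ on $T$ with
\begin{equation}\label{eq:b}
db_j=(-1)^{j-1}b_{j-1}\wedge\alpha_j,\qquad \iota^*b_j=p^*\beta_j .
\end{equation}
Indeed, suppose that $b_{j-1}$ has been found, and let $\tilde b$ be any
extension of $p^*\beta_j$ to $T$. The form
$d\tilde b-(-1)^{j-1}b_{j-1}\wedge\alpha_j$ is closed by \eqref{eq:disjoint}, and
pulls back to zero on $E$ by \eqref{eq:beta}. Since $\HH^*(T,E)=0$, it has a
primitive which also pulls back to zero on $E$. Subtracting this primitive from
$\tilde b$ gives $b_j$.

Now define forms on $M_\varphi$ by
\begin{align*}
x_{00}&=\tau-\alpha_\infty, &
x_{0j}&=\tau\wedge b_j\quad(1\leq j\leq\ell-1),\\
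x_{ii}&=\alpha_i\quad(1\leq i\leq\ell), &
x_{ij}&=0\quad(1\leq i<j\leq\ell).
\end{align*}
For $i\geq1$, the equations \eqref{eq:defining} follow from \eqref{eq:disjoint}.
For $i=0$ and $j\geq1$ they reduce to $dx_{0j}=\bar x_{0,j-1}\wedge\alpha_j$. This
follows from \eqref{eq:b}, together with $\alpha_\infty\wedge\alpha_1=0$ when
$j=1$. So we have a defining system. As $\ell$ is odd, its value is
\[
\kappa=[\,\tau\wedge b_{\ell-1}\wedge\alpha_\ell\,].
\]

The class $\eps'$ is represented by $\tau^{k-1}+\alpha_\infty^{k-1}$, and
$\alpha_\ell\wedge\alpha_\infty=0$. The form $b_{\ell-1}\wedge\alpha_\ell$ is
closed on $T$. The Thom property of $\tau$ therefore gives
\[
\int_{M_\varphi}\kappa\,\eps'
=\int_T\tau^k\wedge b_{\ell-1}\wedge\alpha_\ell
=\int_Et^{k-1}\,p^*[\beta_{\ell-1}\wedge\varphi^*\alpha_\ell]
=(-1)^{k-1}N . \qedhere
\]
\end{proof}

This completes the topological part of the argument.

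\begin{Thm}\label{thm:nonformal}
If some word is isolated of positive multiplicity in $\mathcal L$, then
$M_{\varphi_{\mathcal L}}$ is not formal. This applies in particular when
$\mathcal L$ consists of a single word.
\end{Thm}

\begin{proof}
If the manifold were formal, the class $\kappa$ of Proposition~\ref{prop:value}
would be a value of the same product in its cohomology algebra with zero
differential. By Proposition~\ref{prop:ring} that algebra is $\HH^*(X)$. Then
Proposition~\ref{prop:formal} would give $\kappa\eps'=0$, contradicting
\eqref{eq:value}.
\end{proof}

\section{Passage to symplectic manifolds}\label{sec:symplectic}

It remains to make the graph of $\varphi$ symplectic. We must also check that its
symplectic normal bundle has the complex structure used to define $M_\varphi$.
One condition takes care of both points.

\subsection{A criterion for twins}

For $s\in[0,1]$, consider the subbundle
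\[
L_s=\{(v,s\,d\varphi(v)):v\in TY\}\subset TY\oplus\varphi^*TU=\sigma_\varphi^*TV .
\]
Thus $L_1$ is the tangent bundle of the graph, and $L_0=\sigma_\varphi^*\ker df$
is a complex subbundle.

\begin{Prop}\label{prop:twin}
Let $\varphi$ be admissible. Suppose that $V$ has a K\"ahler form $\omega$ with
rational class which is nondegenerate on $L_s$ for every $s\in[0,1]$. Then
$M_\varphi$ carries a symplectic form making it a twin of $X$.
\end{Prop}

\begin{proof}
The case $s=1$ says that the graph is symplectic. Under the identifications
$L_s\cong TY$, the forms $\omega|_{L_s}$ give a path of nondegenerate forms on
$TY$. Hence the symplectic orientation of the graph is the complex orientation of
$Y$. Its total Chern class is
\[
c(L_1)=c(L_0)=(\id,\varphi)^*c(\ker df)=(\id,z_0)^*c(\ker df)=c(Y),
\]
by Proposition~\ref{prop:ring}.

Each $L_s$ is complementary to $0\oplus\varphi^*TU$. The isomorphisms
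$\varphi^*TU\cong\sigma_\varphi^*TV/L_s\cong L_s^{\perp\omega}$ therefore define
a path of symplectic structures on $\varphi^*TU$. At $s=1$ this is the symplectic
normal bundle of the graph. At $s=0$ it is compatible with the given complex
structure, because $L_0^{\perp\omega}$ is a complex subbundle and $df$ is complex
linear. So Lemma~\ref{lem:blowup}(3) applies.

We obtain symplectic forms on $M_\varphi$ in the classes $\pi^*[\omega]-\mu e$,
for all small $\mu>0$. By \eqref{eq:chern}, their total Chern class is
$\Phi_\varphi(c(X))$. For small $\mu>0$ the class $\pi^*[\omega]-\mu e$ on $X$ is
K\"ahler \cite[\S3.3.3]{Voi02}. Take $\mu$ rational and clear denominators. The
class is then ample by Kodaira's theorem. Finally,
$\pi_1(M_\varphi)\cong\pi_1(V)\cong\pi_1(X)$.
\end{proof}

\begin{Cor}\label{cor:product}
Suppose that $V=Y\times Z$, that $f$ is the projection and that $U=Z$, with the
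product trivialization. Then $M_\varphi$ is a twin of $X=Y\times Z'$ for every
admissible $\varphi$.
\end{Cor}

\begin{proof}
Let $\omega_Y$ and $\omega_Z$ be K\"ahler forms with integral classes. The
restriction of $\omega_Y+\delta\omega_Z$ to $L_s$ is
$\omega_Y+\delta s^2\varphi^*\omega_Z$. If $\delta>0$ is rational and small, this
form is nondegenerate for all $s\in[0,1]$.
\end{proof}

\begin{Rem}\label{rem:small}
For a small example take $Y=\PP^2$ and $r=3$. By Corollary~\ref{cor:product} and
Theorem~\ref{thm:nonformal}, the product of $\PP^2$ with the blow-up of
$\PP^{n-2}$ at five points has a nonformal twin, for every $n\geq4$. It has
$b_2=7$. Having no odd cohomology, it has no nonzero triple Massey product.
\end{Rem}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y=\PP^2$, so that $m=2$, $\ell=3$ and $k=n-2$. Put $q=40$ and $r=3q$.
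Starting from $\PP^k$, blow up a torus-fixed point $3q$ times in succession. Each
step adds $k-1\geq1$ fixed points, so the resulting toric manifold has at least
$3q+2$ of them. Let $Z$ be its blow-up at $3q+1$ fixed points, with exceptional
divisors $F_1,\ldots,F_r,F_\infty$, and let $z_0$ be one of the fixed points not
used. We take $V=\PP^2\times Z$ and $U=Z$. Then $X=\PP^2\times Z'$ is a smooth
projective toric variety. It is simply connected, has no odd cohomology, and
satisfies $b_2(X)=6q+4$.

Divide $\{1,\ldots,r\}$ into three blocks of size $q$. Let $\mathcal I$ be the set
of the $q^3$ words whose $j$-th letter lies in the $j$-th block. For
$N=(N_I)\in\Z_{\geq0}^{\mathcal I}$, let $\mathcal L(N)$ contain each word $I$
exactly $N_I$ times, and put $M_N=M_{\varphi_{\mathcal L(N)}}$. Distinct words of
$\mathcal I$ have distinct sets of letters, so $I$ is isolated of multiplicity
$N_I$. By Corollary~\ref{cor:product}, $M_N$ is a twin of $X$. By
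Theorem~\ref{thm:nonformal}, it is nonformal when $N\neq0$.

The projection $M_N\to\PP^2$ is a smooth fibre bundle with fibre $Z'$. The image
of $\varphi_{\mathcal L(N)}$ lies in the union of the images of the $u_i$, so it
misses some point of $Z$. That point defines a section of the bundle. Hence
$\pi_j(M_N)\cong\pi_j(\PP^2)\times\pi_j(Z')\cong\pi_j(X)$ for all $j$.

We now count real homotopy types. For $I=(i_1,i_2,i_3)\in\mathcal I$, the tuple
$v_I=(\eps,a_{i_1},a_{i_2},a_{i_3},\eps')$ is a pentagon by \eqref{eq:relations}
and \eqref{eq:orthogonal}. Proposition~\ref{prop:value} gives
\[
P_{M_N}(v_I)=(-1)^{k-1}N_I .
\]
Fix one member $M_*$ of the family, and suppose that $M_N$ has the real homotopy
type of $M_*$. A zigzag of quasi-isomorphisms induces a ring isomorphism
$G:\HH^*(M_N)\to\HH^*(M_*)$ preserving Massey products. It multiplies integrals of
top classes by a nonzero constant. So there is $\lambda\in\R$ with
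\begin{equation}\label{eq:orbit}
N_I=\lambda\,P_{M_*}(Gv_I)\qquad\text{for all }I\in\mathcal I .
\end{equation}
Every entry of $v_I$ is a polynomial in classes of degree two. By
Lemma~\ref{lem:pentagon}, the right-hand side of \eqref{eq:orbit} is thus a
polynomial in $\lambda$ and in the restriction of $G$ to $\HH^2$, and this
polynomial does not depend on $N$. In other words, $N$ lies in the image of a
fixed polynomial map
\[
\R\times\Hom\bigl(\HH^2(X),\HH^2(M_*)\bigr)\longrightarrow\R^{\mathcal I}.
\]
The source has dimension $1+(6q+4)^2=59537$, and the target has dimension
$q^3=64000$. The image is therefore contained in the zero set of a nonzero
polynomial. Finitely many such zero sets cannot cover $\Z_{\geq0}^{\mathcal I}$.
Hence the manifolds $M_N$ represent infinitely many real homotopy types.
\end{proof}

\subsection{Twins in a given birational class}

In general the base of $f$ cannot be rescaled as in Corollary~\ref{cor:product}.
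Instead we place the points to be blown up close to one another.

\begin{proof}[Proof of Theorem~\ref{thm:birational}]
Take $k=2$, $m=n-2$ and $r=\ell=2n-5$. Embed the given manifold in a projective
space and blow up the base locus of a general net of hyperplane sections. By
Bertini's theorems we obtain a projective manifold $V_0$ and a morphism
$f_0:V_0\to\PP^2$ whose general fibre is smooth and connected. Choose a coordinate
unit ball $\Delta\subset\PP^2$ of regular values, put $Y=f_0^{-1}(0)$, and fix a
smooth trivialization $f_0^{-1}(\Delta)=Y\times\Delta$ which is the identity on
$Y$. Let $\omega_0$ be a K\"ahler form on $V_0$ with integral class.

Let $\nu:U\to\Delta$ be the blow-up at distinct nonzero points
$p_1,\ldots,p_\ell,p_\infty$, and let $z_0=\nu^{-1}(0)$. The construction of
$\varphi_{\mathcal L}$ involves only $Y$ and $U$. Let $\varphi:Y\to U$ be the map
associated with the single word $(1,\ldots,\ell)$, and put
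$\psi=\nu\circ\varphi$.

For $0<\eta<1$, let $Z$ be the blow-up of $\PP^2$ at the points $\eta p_i$.
Dilation by $\eta$ identifies $U$ with the part of $Z$ over $\eta\Delta$. Put
$V=V_0\times_{\PP^2}Z$. The projection $b:V\to V_0$ is the blow-up along finitely
many smooth fibres, and the projection $f:V\to Z$ provides the data of
Section~\ref{sec:construction}. On $Y\times U$ we have $b(y,u)=(y,\eta\nu(u))$.
Thus $db$ sends $(v,s\,d\varphi(v))\in L_s$ to the vector $(v,s\eta\,d\psi(v))$ at
the point $(y,\eta\psi(y))$. It follows that
\[
b^*\omega_0|_{L_s}\longrightarrow\omega_0|_Y\qquad\text{as }\eta\to0,
\]
uniformly on $Y$ and in $s$. Fix $\eta$ so small that all these forms are
nondegenerate.

There is a closed $(1,1)$-form $\theta$ on $V$, with integral class, such that
$b^*\omega_0+\delta\theta$ is K\"ahler for all small $\delta>0$
\cite[\S3.3.3]{Voi02}. For small rational $\delta$ this form satisfies the
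hypothesis of Proposition~\ref{prop:twin}. So $M=M_\varphi$ is a twin of the
projective manifold $X$, which is birational to the given one. By
Theorem~\ref{thm:nonformal}, $M$ is not formal.

For the last assertion, choose a closed ball $D\subset Y$ such that
$\varphi=z_0$ outside a compact subset of its interior. Choose a closed round
ball in $\Delta$ whose interior contains $\psi(Y)$ and all the $p_i$, and let
$U_1\subset U$ be its preimage. Remove from $M$ and from $X$ the interior of the
part lying over $D\times U_1$. The two remaining spaces are the same compact
manifold with corners, which we call $M^\circ$.

In both cases the part over $D\times U_1$ is a smooth bundle over $D$. It is
therefore diffeomorphic to $D\times Q$, where $Q$ is a four-ball blown up at
$\ell+2$ points. The manifold $Q$ is built from a collar of its boundary by
attaching two-handles and one four-handle. Since $\dim_\R D=2n-4$, both $M$ and
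$X$ are obtained from $M^\circ$, up to homotopy, by attaching cells of dimensions
$2n-2$ and $2n$. Hence the inclusions of $M^\circ$ in $M$ and in $X$ are
$(2n-3)$-connected.
\end{proof}

\begin{Cor}\label{cor:hodge-riemann}
There is a simply connected nonformal closed symplectic manifold $(M,\omega)$ of
dimension $2n$, whose cohomology ring carries a Hodge structure polarized by
$[\omega]$, if and only if $n\geq4$. Such a manifold receives no map of nonzero
degree from a compact K\"ahler manifold.
\end{Cor}

\begin{proof}
The first statement combines Theorem~\ref{thm:main} with \cite{Mil79}. For the
second, compact K\"ahler manifolds are formal \cite{DGMS75}, and a closed
oriented manifold receiving a map of nonzero degree from a formal one is itself
formal \cite[Theorem~A]{MSZ23}.
\end{proof}

\section{Further directions}\label{sec:questions}

In Theorem~\ref{thm:main} the variety $X$ is fixed, but the ample class depends on
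the twin. The parameter $\delta$ of Corollary~\ref{cor:product} and the size of
the blow-up are both chosen after $\varphi$, and our argument gives no lower bound
for them as the linking numbers grow.

\begin{Ques}
Fix a projective manifold $X$ and an ample class on it. Do the twins realizing
this class have only finitely many real homotopy types?
\end{Ques}

The anticanonical class is a natural first case. For $n=4$ and five points in
general position, the variety of Remark~\ref{rem:small} is Fano, but our
construction does not reach its anticanonical class.

\begin{Ques}
Is there a nonformal twin $(M,\omega)$ of a Fano manifold with
$[\omega]=c_1(M)$?
\end{Ques}

Finally, the centres of our blow-ups are not holomorphic, and the method produces
no complex structure. By \cite{DGMS75}, a complex structure on a nonformal twin
would violate the $\partial\bar\partial$-lemma, although the cohomology ring
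would give no sign of this.

\begin{Ques}
Does some nonformal twin of a toric variety admit a complex structure?
\end{Ques}

\end{document}
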